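\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage[margin=6em]{geometry}
\usepackage{hyperref}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\genus}{g}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{Contracting points in all degrees below the genus.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

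\begin{abstract}
For a ramified double cover $X\to Y$ whose Jacobian splits no further than it must, we show that almost every point of degree less than the genus of $X$ is a fibre of a map to $\P^1$ or a pullback from $Y$. This range of degrees is optimal. Combining the method with an obstruction at places of bad reduction, we prove that $X_0(N)$ has infinitely many quintic points if and only if it has a function of degree $5$ over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

Write $J_X$ for the Jacobian of a nice\footnote{That is, smooth, projective and geometrically integral.} curve $X$. We prove the following contraction theorem.

\begin{theorem}\label{thm:main}
Let $f:X\to Y$ be a ramified double cover of nice curves over a number field $K$, with Prym variety $P\subseteq J_X$. Assume that
\begin{equation}\label{eq:hyp}
\text{every $K$-simple abelian subvariety of $J_X$ of positive rank is $f^*J_Y$ or $P$.}
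\end{equation}
Then all but finitely many closed points $x\in X$ with
\[
\deg x<\genus(X)
\]
are fibres of morphisms $X\to\P^1_K$ or pullbacks of closed points of $Y$. More precisely, every AV-parameterised point of degree less than $\genus(X)$ is of one of these two kinds.
\end{theorem}

Condition \eqref{eq:hyp} holds, whatever the ranks are, if $J_Y$ and $P$ are simple and not isogenous. It also holds if $J_Y$ is simple and $J_X(K)$ and $J_Y(K)$ have the same rank.

The theorem describes the whole of the density degree set below the genus. Here the \emph{density degree set} $\delta(X/K)$ consists of the degrees in which $X$ has infinitely many closed points \cite{KV}.

\begin{corollary}\label{cor:delta}
In the setting of Theorem~\ref{thm:main}, let $d<\genus(X)$. Then $d\in\delta(X/K)$ if and only if $K(X)$ contains a function of degree $d$, or $d$ is even and $d/2\in\delta(Y/K)$.
\end{corollary}
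\begin{proof}
The condition is necessary by Theorem~\ref{thm:main}. A function of degree $d$ is sufficient by Hilbert's irreducibility theorem. Now let $d/2\in\delta(Y/K)$. If infinitely many points of degree $d/2$ on $Y$ pull back to closed points, we are done. Otherwise infinitely many of them split, so $X$ has infinitely many points of degree $d/2$ that are not pullbacks. Theorem~\ref{thm:main} then gives a function of degree $d/2$ on $X$, and its square has degree $d$.
\end{proof}

\begin{corollary}\label{cor:prime}
Let $p$ be a prime such that the Jacobian of $X_0^+(p)$ is $\Q$-simple and has the same rank over $\Q$ as $J_0(p)$. Let $d<\genus(X_0(p))$ be odd. Then $X_0(p)$ has infinitely many points of degree $d$ if and only if it has a function of degree $d$ over $\Q$.
\end{corollary}

When \eqref{eq:hyp} fails, other abelian subvarieties can parameterise points. Our second result restricts them using bad reduction. Let $\Gamma$ be the dual graph of a semistable reduction of $X$ at a finite place. The toric part of the reduction of $J_X$ has cocharacter group $H^1(\Gamma,\Z)$. For an abelian subvariety $A\subseteq J_X$, let $V_A\subseteq H^1(\Gamma,\R)$ be the span of the cocharacters of the toric part of $A$. Let $W_dX\subseteq\Pic^dX$ be the locus of effective classes.

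\begin{theorem}\label{thm:graph}
If $W_dX$ contains a translate of $A$, then there is a set $S$ of at most $d$ edges of $\Gamma$ such that every class in $V_A$ is represented by a cochain supported on $S$.
\end{theorem}

Together, the two methods remove the obstacle to classifying the curves $X_0(N)$ with infinitely many quintic points that is singled out in \cite[\S2.2]{Der} and \cite{DHJO}. No hypothesis on the Jacobian remains in the result.

\begin{theorem}\label{thm:quintic}
Let $N$ be a positive integer.
\begin{enumerate}
\item The curve $X_0(N)$ has infinitely many closed points of degree $5$ over $\Q$ if and only if it has a function of degree $5$ over $\Q$.
\item It has only finitely many such points if $N$ is one of
\begin{gather*}
82,\ 83,\ 86,\ 88,\ 89,\ 92,\ 96,\ 99,\ 101,\ 107,\ 111,\ 118,\\
123,\ 128,\ 131,\ 141,\ 142,\ 143,\ 145,\ 155,\ 159,\ 167,\ 191.
\end{gather*}
\end{enumerate}
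\end{theorem}

\section{Comparison with existing results.}

\subsection{Comparing Theorem~\ref{thm:main}}

Let $R$ be the number of geometric branch points of $f$, so that $\genus(X)=2\genus(Y)-1+R/2$. For a double cover, the theorems of Vojta \cite{Voj}, Song and Tucker \cite[Prop.~2.3]{ST} and Derickx \cite[Thm.~1.1]{Der} contract almost all points of degree $d<R/4$. They need no hypothesis like \eqref{eq:hyp}. Under that hypothesis, Theorem~\ref{thm:main} reaches
\[
d<R/2+2\genus(Y)-1.
\]
So it has content even for covers with two branch points. Fibres of maps to $\P^1$ have to be allowed in this range. For $d<R/2$ they are themselves pullbacks, by \cite[Prop.~4.3]{Der}.

The structure theorems of Kadets and Vogt \cite{KV}, Khawaja and Siksek \cite{KS} and Derickx \cite[Cor.~1.3]{Der} do not start from a given cover, but they need $d$ to be at most a constant times $\sqrt{\genus(X)}$.

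The bound $\deg x<\genus(X)$ is optimal. Suppose that $J_Y$ and $P$ are geometrically simple and geometrically non-isogenous, and that $g=\genus(X)\geq3$. Enlarge $K$ until $X(K)\neq\emptyset$ and $J_X(K)$ is Zariski dense. Hilbert irreducibility for abelian varieties \cite{CDJLZ}, applied to $X^g\to\Pic^gX$, then gives infinitely many points of degree $g$ that have Galois group $S_g$ and do not move in a pencil. These are of neither kind.

The theorem is proved for double covers only. For covers of higher degree, the curves of Debarre and Fahlaoui \cite{DF} show that $f^*J_Y$ can parameterise uncontracted points of degree well below the genus.

The geometric ingredients are classical. Passing from line bundles on $X$ to vector bundles on $Y$ is the method of Beauville, Narasimhan and Ramanan \cite{BNR}. The deformation argument in Proposition~\ref{prop:base} is the one behind Raynaud's theorem on theta divisors of rank two bundles \cite{Ray}. We run it along an arbitrary abelian subvariety, with irreducibility of the point taking the place of semistability.

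\subsection{Comparing Theorem~\ref{thm:graph}}

Specialising divisors to the dual graph is Baker's method for bounding the gonality \cite{Bak}. Theorem~\ref{thm:graph} applies it to abelian varieties in $W_dX$ instead of pencils, using the work of Baker and Rabinoff \cite{BR}. Such abelian varieties are also specialised in \cite[\S4]{DHJO}, where the conclusion is drawn from computer calculations over finite fields. Our criterion can be checked by hand.

\subsection{Comparing Theorem~\ref{thm:quintic}}

Derickx, Hwang, Jeon and Orli\'c \cite{DHJO} decided whether $X_0(N)$ has infinitely many quintic points for all $N$ except the $30$ levels in Table~\ref{tab:levels}. At these levels there are already infinitely many points of smaller degree, so the theorem of Kadets and Vogt on the minimum density degree does not apply. Part (1) of Theorem~\ref{thm:quintic} disposes of abelian varieties at all $30$ levels, and part (2) settles $23$ of them completely.

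For $N=74,77,79,85,98,100,103$ we do not decide whether a function of degree $5$ exists. A remark in \cite[\S1]{DHJO} states that there is none. We have not verified this and do not use it. Granting it, the list of levels with infinitely many quintic points in \cite{DHJO} is complete.

\section{Background}

Let $X$ be a nice curve over a number field $K$. We view a closed point $x$ of degree $d$ as a reduced divisor whose geometric points form one Galois orbit, and write $[x]\in\Pic^dX$ for its class. We write $W^r_dX$ for the closed locus of classes of degree $d$ with at least $r+1$ independent sections. Thus $W_dX=W_d^0X$, which is empty for $d<0$. The Prym variety of $f:X\to Y$ is the identity component of the kernel of $f_*:J_X\to J_Y$.

\begin{definition}
A closed point $x$ of degree $d$ is \emph{$\P^1$-parameterised} if it is the fibre of a morphism $X\to\P^1_K$ over a rational point. It is \emph{AV-parameterised} if $[x]+A\subseteq W_dX$ for an abelian subvariety $A\subseteq J_X$ of positive rank.
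\end{definition}

Since $x$ is irreducible, it is $\P^1$-parameterised exactly when $h^0(\O_X(x))\geq2$. By Poincar\'e reducibility, $A$ can always be taken to be $K$-simple.

\begin{theorem}[Faltings \cite{Fal}; see {\cite[Thm.~4.2]{BELOV}}]\label{thm:faltings}
In each degree, only finitely many closed points of $X$ are neither $\P^1$-parameterised nor AV-parameterised.
\end{theorem}

We also need one case of the Castelnuovo--Severi inequality \cite[Thm.~3.11.3]{Sti}.

\begin{proposition}\label{prop:cs}
If $X$ is a double cover of $Y$ and has a function of odd degree $d$, then $\genus(X)\leq2\genus(Y)+d-1$.
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}

There is one proposition for each of the two subvarieties in \eqref{eq:hyp}. The first is stated in the generality needed for Theorem~\ref{thm:quintic}.

\begin{proposition}\label{prop:base}
Let $f:X\to Y$ be a double cover of nice curves over $K$. Let $x\in X$ be a closed point of degree $d$ that is neither $\P^1$-parameterised nor the pullback of a closed point of $Y$. Let $B\subseteq J_Y$ be an abelian subvariety of dimension $b\geq1$ with $[x]+f^*B\subseteq W_dX$. Then $W^{b-1}_eY$ contains a translate of $B$, where
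\begin{equation}\label{eq:e}
e=d-\genus(X)+2\genus(Y)-1.
\end{equation}
\end{proposition}
\begin{proof}
We work over $\overline K$. Put $\cE=f_*\O_X(x)$. This is a bundle of rank two, and comparing Euler characteristics shows that its degree is $e$. For all $\alpha\in B$ the projection formula gives
\[
H^0(Y,\cE\otimes\alpha)=H^0(X,\O_X(x)\otimes f^*\alpha)\neq0.
\]
This space has dimension one for $\alpha=0$, and therefore on an open neighbourhood $U\subseteq B$ of $0$. By Grauert's theorem these spaces form a line bundle on $U$ whose formation commutes with base change. After shrinking $U$, we obtain an algebraic family of generators $s_\alpha\in H^0(Y,\cE\otimes\alpha)$.

The section $s_0$ vanishes nowhere. Indeed, a zero at $y\in Y(\overline K)$ would mean that $f^*y\leq x$. As $x$ is reduced and is a single Galois orbit, it would then be the pullback of the closed point under $y$. Since $Y$ is proper, we can shrink $U$ again so that every $s_\alpha$ vanishes nowhere. For $\alpha\in U$ we then have an exact sequence
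\begin{equation}\label{eq:seq}
0\longrightarrow\O_Y\stackrel{s_\alpha}{\longrightarrow}\cE\otimes\alpha\longrightarrow\det\cE\otimes\alpha^{2}\longrightarrow0.
\end{equation}

A tangent vector $\xi\in\Lie B\subseteq H^1(Y,\O_Y)$ defines a first order deformation of $\alpha$ inside $U$. The obstruction to extending $s_\alpha$ along it is $s_\alpha\cup\xi\in H^1(Y,\cE\otimes\alpha)$. Our family provides an extension, so this class is zero. By the cohomology sequence of \eqref{eq:seq}, the image of
\[
H^0(Y,\det\cE\otimes\alpha^2)\longrightarrow H^1(Y,\O_Y)
\]
therefore contains $\Lie B$. Hence $h^0(\det\cE\otimes\alpha^2)\geq b$ for all $\alpha\in U$. These $\alpha^2$ are dense in $B$ and $W_e^{b-1}Y$ is closed, so $[\det\cE]+B\subseteq W_e^{b-1}Y$.
\end{proof}

\begin{proposition}\label{prop:prym}
Let $f:X\to Y$ be a ramified double cover with Prym variety $P$. Let $x\in X$ be a closed point of degree $d$ that is not $\P^1$-parameterised. If $[x]+P\subseteq W_dX$, then $d\geq\genus(X)$.
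\end{proposition}
\begin{proof}
For $\alpha$ in a dense open subset of $P$, the class $[x]+\alpha$ contains a unique effective divisor $D_\alpha$. Each $f_*D_\alpha$ lies in the linear system $|f_*x|$. The morphism $\alpha\mapsto f_*D_\alpha$ has finite fibres, because only finitely many effective divisors have a given pushforward. Therefore
\[
\dim|f_*x|\geq\dim P=\genus(X)-\genus(Y)\geq\genus(Y),
\]
where the last step uses that $f$ is ramified. A special linear system on $Y$ has dimension at most $\genus(Y)-1$. So $f_*x$ is non-special and $\dim|f_*x|=d-\genus(Y)$. This gives $d\geq\genus(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:faltings} it is enough to prove the last assertion. Let $x$ be an AV-parameterised point of degree $d$ that is neither $\P^1$-parameterised nor a pullback. By \eqref{eq:hyp}, the locus $W_dX$ contains $[x]+P$ or $[x]+f^*J_Y$, with $\genus(Y)\geq1$ in the second case.

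In the first case $d\geq\genus(X)$ by Proposition~\ref{prop:prym}. In the second case, Proposition~\ref{prop:base} with $B=J_Y$ shows that every line bundle of degree $e$ on $Y$ has at least $\genus(Y)$ independent sections. A general one has $\max(0,e+1-\genus(Y))$. So $e\geq2\genus(Y)-1$, which by \eqref{eq:e} again says that $d\geq\genus(X)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:graph}}

Let $v$ be the place, and let $\C_v$ be a completed algebraic closure of $K_v$. We may assume that $\Gamma$ has an edge. Orient the edges, and give each the thickness of its node as length. The resulting monodromy pairing embeds $H_1(\Gamma,\Z)$ as a lattice $\Lambda\subset H^1(\Gamma,\R)$. Non-archimedean uniformisation gives a homomorphism with dense image
\[
\tau:J_X(\C_v)\longrightarrow H^1(\Gamma,\R)/\Lambda.
\]
We use two of its properties, for which see \cite{BR}.
\begin{enumerate}
\item The construction applies to every abelian variety and is functorial. In particular, $\tau(A(\C_v))$ is dense in the image of $V_A$.
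\item Let $r:X(\C_v)\to\Gamma$ be the retraction to the skeleton. Then $\tau([Q-Q_0])$ is given by integrating cycles along a path from $r(Q_0)$ to $r(Q)$.
\end{enumerate}

Fix $Q_0$ and use it to regard $W_dX$ as a subvariety of $J_X$. For an edge $s$, let $s^*\in H^1(\Gamma,\R)$ be the class of the cochain that is $1$ on $s$ and $0$ elsewhere. By (2), as $r(Q)$ moves along $s$, the point $\tau([Q-Q_0])$ moves along a segment parallel to $s^*$. Now sort the divisors $Q_1+\dots+Q_d$ according to closed edges $s_1,\dots,s_d$ containing the points $r(Q_i)$. It follows that $\tau(W_dX(\C_v))$ lies in the image of finitely many compact sets, each contained in a translate of some $\R s_1^*+\dots+\R s_d^*$.

This image is closed. If $W_dX$ contains a translate of $A$, then by (1) it contains the image of a translate of $V_A$. Lifting to $H^1(\Gamma,\R)$, we find that a translate of $V_A$ is covered by countably many translates of subspaces $\R s_1^*+\dots+\R s_d^*$. A real affine space is not a countable union of proper affine subspaces. So $V_A\subseteq\R s_1^*+\dots+\R s_d^*$ for one choice of the edges. \qed

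\medskip

For modular curves the criterion takes the following form. Let $N=pM$, with $p\geq5$ a prime not dividing $M$. The reduction of $X_0(N)$ at $p$ consists of two copies of $X_0(M)$ crossing at their supersingular points \cite{DR}. Orient all edges from one copy to the other. Then $H^1(\Gamma,\R)$ is the space of functions on the supersingular points of $X_0(M)$, modulo constants. If $X_0(M)$ has genus $0$, there are $\genus(X_0(N))+1$ such points.

\begin{corollary}\label{cor:ss}
In this situation, if $W_dX_0(N)$ contains a translate of $A$, then every function representing a class in $V_A$ is constant outside a set of at most $d$ supersingular points.
\end{corollary}

\section{Proof of Theorem~\ref{thm:quintic}}

For $N$ outside Table~\ref{tab:levels}, it is shown in \cite{DHJO} that $X_0(N)$ has either a function of degree $5$ over $\Q$ or only finitely many quintic points. So let $N$ be in the table, and put $X=X_0(N)$. The table lists the genus $g$ of $X$, the genus $g^+$ of $X_0^+(N)=X/w_N$, and the value $e=2g^++4-g$ of \eqref{eq:e} for $d=5$.

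\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|rrrrrrrrrrrrrrr}
$N$&74&77&79&82&83&85&86&88&89&92&96&98&99&100&101\\\hline
$g$&8&7&6&9&7&7&10&9&7&10&9&7&9&7&8\\
$g^+$&2&2&1&4&1&3&3&4&1&4&3&2&3&3&1\\
$e$&0&1&0&3&$-1$&3&0&3&$-1$&2&1&1&1&3&$-2$\\
\multicolumn{16}{c}{}\\
$N$&103&107&111&118&123&128&131&141&142&143&145&155&159&167&191\\\hline
$g$&8&9&11&14&13&9&11&15&17&13&13&15&17&14&16\\
$g^+$&2&2&2&6&5&3&1&6&8&2&5&4&4&2&2\\
$e$&0&$-1$&$-3$&2&1&1&$-5$&1&3&$-5$&1&$-3$&$-5$&$-6$&$-8$
\end{tabular}
\medskip
\caption{The levels left open in \cite{DHJO}.}\label{tab:levels}
\end{table}

The genera of Atkin--Lehner quotients, and all facts about individual newforms and elliptic curves below, are standard tabulated data \cite{Cre,LMFDB}.

\subsection{Part (1): first reductions}

The curve $X_0(142)$ has genus $17$ and is a double cover of the genus $2$ curve $X_0(142)/w_{71}$. Here $R=28$, so $5<R/4$. By \cite[Thm.~1.1]{Der} almost all its quintic points are pullbacks. Pullbacks have even degree, so there are only finitely many quintic points. From now on $N\neq142$.

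By Theorem~\ref{thm:faltings} and Hilbert irreducibility, it suffices to rule out a quintic point $x$ that is not $\P^1$-parameterised and satisfies $[x]+A\subseteq W_5X$, with $A$ a $\Q$-simple subvariety of positive rank. Such an $x$ is not a pullback along any double cover. So Proposition~\ref{prop:base} applies to the quotient of $X$ by any involution over $\Q$ that acts trivially on $A$. It gives a contradiction if $e\leq0$. It also does so if $e=1$, since then $\genus(Y)=(g-3)/2\geq2$ and $W_1Y\cong Y$. In summary,
\begin{equation}\label{eq:rule}
\text{no involution $w$ over $\Q$ with $2\genus(X/w)+4-g\leq1$ acts trivially on $A$.}
\end{equation}

The variety $A$ belongs to a newform of some level $M\mid N$. At these levels, every newform with even functional equation has non-zero central value, and its abelian variety has rank zero by \cite{KL}. So the newform of $A$ has odd functional equation, which means that it is fixed by $w_M$. The only proper divisors of our levels that carry such a newform are $37$, $43$ and $53$.

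\subsection{Part (1): new subvarieties}

Suppose that $M=N$. Then $w_N$ acts trivially on $A$. By \eqref{eq:rule} and Table~\ref{tab:levels}, only $N=82,85,88,92,100,118$ remain.

\emph{Level $100$.} There is no newform with odd functional equation.

\emph{Levels $82$ and $118$.} The only possible $A$ is an elliptic curve fixed by all Atkin--Lehner involutions. Both $X_0(82)/w_{41}$ and $X_0(118)/w_{59}$ have genus $3$, which contradicts \eqref{eq:rule}.

\emph{Level $85$.} The only possible $A$ is a surface. By Proposition~\ref{prop:base}, the locus $W^1_3Y$ contains an abelian surface, where $Y=X_0^+(85)$. But $Y$ has genus $3$, so $W^1_3Y=K_Y-W_1Y$ is a curve.

\emph{Levels $88$ and $92$.} Here $A=\pi^*E$ for the optimal parametrisation $\pi:X\to E$, of degree $m$, of the following curve with discriminant $\Delta$:
\[
\begin{array}{c|c|c|c|c}
N&E&\Delta&m&p\\\hline
88&y^2=x^3-4x+4&-2^8\cdot11&8&11\\
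92&y^2=x^3-x+1&-2^4\cdot23&6&23
\end{array}
\]
We reduce at $p$. The curve $X_0(N/p)$ has genus $0$, so $\Gamma$ has $g+1$ edges. They all have length one, because $4\mid N/p$. The skeleton of $E$ is a circle of length $\operatorname{ord}_p\Delta=1$. Let $\lambda\in H_1(\Gamma,\Z)$ be the pullback of its fundamental class, viewed as an integer valued function on the edges. Then $\lambda$ spans $V_A$, and functoriality of the monodromy pairing gives
\[
\sum_s\lambda(s)^2=m.
\]

The involution $z\mapsto z+\frac12$ of $X$ acts as $-1$ on newforms, since their coefficients of even index vanish. It fixes the cusp $\infty$, so it preserves both components of the reduction. The non-zero values of $\lambda$ therefore come in opposite pairs. Hence either they are $1$ and $-1$, each taken $m/2$ times, or $m=8$ and they are $2$ and $-2$, each taken once.

The second possibility does not occur. The map $\pi_*:H_1(\Gamma,\Z)\to\Z$ is pairing with $\lambda$, so its image would lie in $2\Z$. Then $\pi$ would lift to the topological double cover of the Tate curve $E_{\C_p}$. So $J_X\to E$ would factor through an isogeny of degree $2$, whereas its kernel is connected.

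Thus $\lambda$ differs from $0$ on $m\geq6$ edges. It differs from any other constant on at least $g+1-m/2\geq6$ edges. This contradicts Corollary~\ref{cor:ss}.

\subsection{Part (1): old subvarieties}

Now $N=\ell p$, where $(\ell,p)$ is one of $(2,37)$, $(3,37)$, $(2,43)$, $(3,53)$. In each case $X_0^+(p)$ has genus one. Let $E\subseteq J_0(p)$ be the corresponding elliptic curve. In all four cases
\[
a_\ell(E)=-\ell.
\]
Let $\pi_1:X\to X_0(p)$ be the forgetful map and put $\pi_2=\pi_1\circ w_\ell$. Then $A$ is the image of $E$ under $u\pi_1^*+v\pi_2^*$, for some integers $u,v$ that are not both zero. If $u=v$, then $w_\ell$ and $w_p$ act trivially on $A$. So does $w_N$, which contradicts \eqref{eq:rule}. Hence $u\neq v$.

We reduce at $p$, using the description of the Hecke action and the degeneracy maps in \cite[\S3]{Rib}. On functions on the supersingular $j$-invariants, $w_p$ acts as minus the Frobenius. Since $X_0^+(p)$ has genus one, exactly two supersingular curves $S_+$ and $S_-$ have $j$-invariant outside $\F_p$. The space $V_E$ is spanned by the function $\varphi$ with $\varphi(S_\pm)=\pm1$ and all other values $0$. So $V_A$ is spanned by the function
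\[
\lambda(S,C)=u\,\varphi(S)+v\,\varphi(S/C)
\]
on the $g+1$ supersingular points $(S,C)$ of $X_0(\ell)$.

Up to scaling, $\varphi$ is the only function that is odd under Frobenius, so it is an eigenfunction of $T_\ell$. Thus $\sum_C\varphi(S_+/C)=a_\ell(E)=-\ell$. This sum has $\ell+1$ terms, each equal to $0$ or $\pm1$. Therefore $\ell$ of them are $-1$ and one is $0$. The same holds for $S_-$ with opposite signs. Finally, $w_\ell$ interchanges the roles of $S$ and $S/C$. It follows that the values of $\lambda$ are
\[
\pm(u-v)\ \text{($\ell$ times each)},\qquad \pm u\ \text{(once each)},\qquad \pm v\ \text{(once each)},
\]
and $0$ at all remaining points.

Since $u\neq v$, the function $\lambda$ differs from $0$ at no fewer than $2\ell+2\geq6$ points. The numbers $|u|$, $|v|$ and $|u-v|$ are not all equal, so a non-zero value is taken at most $\ell+1$ times. Thus $\lambda$ differs from any non-zero constant at no fewer than $g-\ell\geq6$ points. This contradicts Corollary~\ref{cor:ss} and proves part (1).

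\subsection{Part (2)}

It remains to exclude functions of degree $5$ at the listed levels.

For $N=82,86,99,118,123,128,141,145,155,159$ the $\Q$-gonality of $X_0(N)$ is at least $6$, by Najman and Orli\'c \cite{NO}.

For twelve further levels we use Proposition~\ref{prop:cs}, which applies if $X$ is a double cover of a curve $Y$ with $g>2\genus(Y)+4$. For $N=83,89,101,107,111,131,143,167,191$ take $Y=X_0^+(N)$. For $N=92$ and $142$ take the quotients by $w_{23}$ and $w_{71}$, of genus $1$ and $2$. For $N=88$, the commuting involutions $\sigma:z\mapsto z+\frac12$ and $w_{11}$ have quotients of genus $4$ and $5$, and the quotient by both is $X_0(44)/w_{11}$, of genus $1$. So the quotient by $\sigma w_{11}$ has genus $9+2\cdot1-4-5=2$, and we take this for $Y$.

Finally, let $N=96$, so that $g=9$. The curve $X_0(48)$ is hyperelliptic \cite{Ogg}. Composing its hyperelliptic map with the two degeneracy maps gives functions $h_1,h_2$ of degree $4$ on $X$. They generate different subfields, because the two copies of the function field of $X_0(48)$ intersect in that of $X_0(24)$, which has index $4$ and genus $1$. Since $X$ is neither hyperelliptic nor bielliptic \cite{Ogg,Bars}, the map $(h_1,h_2)$ is birational onto a curve of bidegree $(4,4)$ in $\P^1\times\P^1$. That curve has arithmetic genus $9$. It is therefore smooth, and its canonical divisors are cut out by curves of bidegree $(2,2)$.

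Suppose that $X$ has a function of degree $5$, with general fibre $Q_1+\dots+Q_5$. As $4$ and $5$ are coprime, each $h_i$ is injective on this fibre. So two vertical lines through $Q_1,Q_2$ and two horizontal lines through $Q_3,Q_4$ cut out a canonical divisor that misses $Q_5$. By Riemann--Roch, $Q_5$ is then a base point of $|Q_1+\dots+Q_5|$. This is a contradiction. \qed

\end{document}
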